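# Kashaev's pentagon theorem by one comparison of coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev showed that the canonical element of a Heisenberg double satisfies the pentagon relation, and that every invertible solution determines a pair of mutually dual bialgebras. We derive the reconstruction from one comparison of coefficients, which gives closure, coassociativity and duality together. Two dimension counts then show that the bialgebras are Hopf algebras with bijective antipodes. We also prove the reconstruction for operators on vector spaces of any dimension, where the coproducts need a completion and units may fail to exist.

## 1. Introduction

We work over an arbitrary field. Algebras are associative, and repeated indices are summed. As in [K], a *bialgebra* is an algebra with a multiplicative, coassociative coproduct; a unit and counit are not required. Two bialgebras are *mutually dual* if they have a nondegenerate pairing under which the coproduct of each is the transpose of the product of the other.

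The pentagon relation is
$$S_{12}S_{13}S_{23}=S_{23}S_{12}.\tag{P}$$

Let $A$ and $B$ be mutually dual bialgebras with dual bases $a_i$ and $b^i$, and write
$$a_ia_j=m_{ij}^k\,a_k,\qquad b^ib^j=\mu^{ij}_k\,b^k.\tag{1}$$
The *Heisenberg double* $H(A)$ is generated by the $a_i$ and $b^i$, subject to (1) and
$$a_l\,b^k=m_{ij}^k\,\mu_l^{jr}\,b^ia_r.\tag{2}$$
We adjoin a unit when the notation $S_{12}$ requires one.

**Theorem 1** ([K, Theorem 1]). *The canonical element $S=a_i\otimes b^i$ of $H(A)$ satisfies* (P).

For the converse, let $E$ be a nonzero unital algebra, for example a matrix algebra. Every $S\in E\otimes E$ can be written as a finite sum $S=a_i\otimes b^i$ in which both families are linearly independent. The number of terms is the *rank* of $S$. The spaces
$$A=\operatorname{span}\{a_i\},\qquad B=\operatorname{span}\{b^i\}$$
are its *legs*. We pair them by $\langle a_i,b^j\rangle=\delta_i^j$, so that $S$ is their canonical element. If $S$ is invertible, put
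$$\Delta(x)=S^{-1}(1\otimes x)S,\qquad \Delta'(y)=S(y\otimes1)S^{-1}.\tag{3}$$

**Theorem 2** ([K, Theorem 2 and §2]). *Let $S\in E\otimes E$ be an invertible solution of* (P). *With the product of $E$, the legs $(A,\Delta)$ and $(B,\Delta')$ are mutually dual bialgebras of dimension $\operatorname{rank}S$. The $a_i$ and $b^i$ satisfy* (1) *and* (2), *so $S$ is the image of the canonical element under a homomorphism $H(A)\to E$.*

### Previous proofs

Theorem 1 is also due to Van Daele and Van Keer [VV]. The legs and the formulas (3) come from the work of Baaj and Skandalis on multiplicative unitaries [BS]. Kashaev gives formulas for the reconstruction and leaves their verification to the reader. He remarks that the infinite-dimensional case needs further qualification.

The simplest complete proofs of Theorem 2 that I know are those of Davydov [D, §5] and Militaru [M, Theorem 2.1]. Both follow [BS], and both show that the legs are Hopf algebras. The recent paper [CJ] relies on these two sources.

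### What is new

The construction is the known one. The contribution is a simpler proof that it works.

The earlier proofs first make $E$ a coalgebra in two ways. They then put two convolution products on $E^*$, transfer these structures to the legs, and finally verify duality. Militaru also starts from a shortest expression for $S$, but he reaches the structure constants through these auxiliary algebras.

All of this can be omitted. Each coproduct is identified directly as the transpose of a product, before anything is known about its coassociativity.

| Step | In [D] and [M] | Here |
|---|---|---|
| Closure of the legs under products and coproducts | Two convolution algebras and four identities ([D, 5.1], [M, 2.1(1)]) | One comparison of coefficients, used twice |
| Duality | A separate calculation ([D, 5.2], [M, 2.1(2)]) | The same comparison |
| Coassociativity | A calculation on all of $E$ ([D, 2.2], [M, 1.6]) | No calculation |
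| Counit and antipode | Formulas, then verification ([D, 5.4, 5.5], [M, 2.1(1)]) | Read off from $1\otimes 1,\,S^{-1}\in A\otimes B$ |
| Bijectivity of the antipode | Rests on the Larson–Sweedler theorem [LS] | $\operatorname{rank}S^{-1}=\operatorname{rank}S$, by symmetry |

Section 2 is the whole proof of Theorems 1 and 2, and it uses only linear algebra. Theorem 1 was already a direct expansion, and I claim no improvement there.

Section 3 proves the Hopf algebra statement. Section 4 treats arbitrary dimension by adapting the slice calculation of [BS]. I have not found the rank argument of Section 3 or the statement of Theorem 4 in the literature. Section 5 recovers Kashaev's explicit formulas.

## 2. Proof of Theorems 1 and 2

**Lemma.** *Let $S\in E\otimes E$ have legs $A$ and $B$. Let $\delta:E\to E\otimes E$ be any linear map with $(\delta\otimes\mathrm{id})S=S_{13}S_{23}$. Then $B$ is closed under multiplication, and the transpose $A\to A\otimes A$ of this multiplication is $\delta|_A$.*

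*Proof.* The hypothesis reads
$$\delta(a_k)\otimes b^k=a_i\otimes a_j\otimes b^ib^j.$$
The left side lies in $E\otimes E\otimes B$ and the $a_i\otimes a_j$ are independent, so $b^ib^j\in B$. Write $b^ib^j=\mu^{ij}_kb^k$. Comparing coefficients of $b^k$ gives $\delta(a_k)=\mu^{ij}_k\,a_i\otimes a_j$. ∎

*Proof of the theorems.* For invertible $S$, move either $S_{12}$ or $S_{23}$ to the other side of (P). This gives
$$(\Delta\otimes\mathrm{id})S=S_{13}S_{23},\qquad(\mathrm{id}\otimes\Delta')S=S_{12}S_{13}.\tag{4}$$
So the Lemma applies to $S$ with $\delta=\Delta$, and to $S_{21}=b^i\otimes a_i$ with $\delta=\Delta'$. Hence $A$ and $B$ are algebras, and the coproduct of each is the transpose of the product of the other.

The coproducts are coassociative because they are transposes of associative products. They are multiplicative because they are given by conjugation. Thus $A$ and $B$ are mutually dual bialgebras.

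Finally, for any elements satisfying (1), the tensor $S=a_i\otimes b^i$ has $S_{12}S_{13}S_{23}=a_ia_j\otimes b^ia_r\otimes b^jb^r$. Therefore
$$S_{12}S_{13}S_{23}-S_{23}S_{12}
=a_k\otimes\bigl(m_{ij}^k\mu_l^{jr}\,b^ia_r-a_lb^k\bigr)\otimes b^l.\tag{5}$$
So (2) implies (P), which is Theorem 1. When both families are independent, (P) implies (2), which completes Theorem 2. ∎

If $A$ in Theorem 1 is infinite-dimensional, the canonical element is a formal sum, and (P) is read coefficientwise in the two outer factors. Identity (5) applies unchanged, since its coefficients involve exactly the sums in the defining relation (2). In that relation the sum over $j,r$ is finite, and $m^k_{ij}b^i$ is the functional $x\mapsto\langle xa_j,b^k\rangle$ on $A$.

## 3. Units and antipodes

**Theorem 3** (cf. [D], [M], [LS]). *The bialgebras in Theorem 2 are Hopf algebras with bijective antipodes.*

*Proof. Units and counits.* The space $W=A\otimes B$ is finite-dimensional, is closed under multiplication, and contains $S$. Left multiplication by $S$ is injective, so $SW=W$ and hence $S^{-1}W=W$. This gives first $1\otimes1=S^{-1}S\in W$, and then $S^{-1}\in W$. (Davydov obtains this from the Cayley–Hamilton theorem.)

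Thus $1\in A$ and $1\in B$. The transpose $\varepsilon=\langle\,\cdot\,,1\rangle$ of the unit of $B$ is a counit of $A$. It is multiplicative because $\Delta'(1)=1\otimes1$. Being nonzero, it is also unital. The same holds with $A$ and $B$ exchanged.

*Antipodes.* Identify $W$ with $\operatorname{End}(A)$ by sending $a\otimes b$ to $x\mapsto\langle x,b\rangle a$. By duality, the product of $W$ becomes convolution. The element $S$ becomes $\mathrm{id}_A$. So $S^{-1}$ becomes the convolution inverse of $\mathrm{id}_A$, which is by definition an antipode $\gamma$. Its transpose $\gamma^*$ is the antipode of $B$.

*Bijectivity.* The rank of $\gamma$ is the rank of the tensor $S^{-1}$. Since $S^{-1}\in A\otimes B$, we have
$$\operatorname{rank}S^{-1}\le\operatorname{rank}S$$
for every invertible solution. Inverting (P) and exchanging factors 1 and 3 shows that $S_{21}^{-1}$ is also a solution. Applied to this solution, the inequality is reversed. Hence $\operatorname{rank}\gamma=\operatorname{rank}S=\dim A$. ∎

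**Corollary.** *$S$ is invertible in $A\otimes B^{\mathrm{op}}$. In particular, the partial transpose $S^{t_2}$ of an invertible matrix solution is invertible.*

*Proof.* Antipodes reverse products, so $\mathrm{id}\otimes\gamma^*:A\otimes B^{\mathrm{op}}\to A\otimes B$ is an algebra isomorphism. It sends $S$ to the invertible element $S^{-1}$. ∎

The cross-invertibility assumed in [K, §3] is therefore automatic for constant solutions in finite dimension.

## 4. Arbitrary dimension

Let $V$ be any vector space, let $E=\operatorname{End}(V)$, and let $S$ be an operator on the algebraic tensor product $V\otimes V$. Now $S$ need not lie in $E\otimes E$, so we use matrix coefficients in place of a finite expansion.

Let $\Omega\cong V^*\otimes V$ be the span of the functionals $\omega(x)=\phi(xv)$ on $E$, where $\phi\in V^*$ and $v\in V$. Such a functional can be applied to one factor of an operator. For example, $(\mathrm{id}\otimes\omega)S$ is the operator $u\mapsto(\mathrm{id}\otimes\phi)S(u\otimes v)$.

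For $\omega,\eta\in\Omega$, put
$$a_\omega=(\mathrm{id}\otimes\omega)S,\qquad b_\eta=(\eta\otimes\mathrm{id})S.$$
The legs are $A=\{a_\omega\}$ and $B=\{b_\eta\}$, paired by
$$\langle a_\omega,b_\eta\rangle=(\eta\otimes\omega)S=\eta(a_\omega)=\omega(b_\eta).$$
The last two expressions show that the pairing is well defined. It is nondegenerate because $\Omega$ separates the points of $E$. For $S\in E\otimes E$, these definitions agree with those of Section 1.

Give operators the topology of pointwise convergence, with the underlying vector space discrete. Let $A\hat\otimes A$ be the closure of $A\otimes A$ in $\operatorname{End}(V\otimes V)$. It consists of the operators that agree with some element of $A\otimes A$ on each finite-dimensional subspace. Composition is continuous, so $A\hat\otimes A$ is an algebra whenever $A$ is. The pairing extends continuously by
$$\langle X,b_\eta\otimes b_{\eta'}\rangle=(\eta\otimes\eta')X.$$
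Define $B\hat\otimes B$ in the same way.

**Theorem 4.** *Let $S$ be any invertible operator on $V\otimes V$ satisfying* (P). *Then $A$ and $B$ are algebras. The formulas* (3) *define continuous, multiplicative, coassociative coproducts*
$$\Delta:A\to A\hat\otimes A,\qquad\Delta':B\to B\hat\otimes B,$$
*and each is the transpose of the product of the other algebra.*

*Proof.* Apply $\eta\otimes\eta'\otimes\omega$ to $S_{12}^{-1}S_{23}S_{12}=S_{13}S_{23}$. This gives
$$(\eta\otimes\eta')\Delta(a_\omega)=\omega(b_\eta b_{\eta'}).\tag{6}$$

*The product of $B$.* The functional $\theta=(\eta\otimes\eta')\circ\Delta$ belongs to $\Omega$. Indeed, if $\eta=\phi(\,\cdot\,v)$, $\eta'=\phi'(\,\cdot\,v')$ and $S(v\otimes v')=\sum_pu_p\otimes w_p$, then
$$\theta(x)=\sum_p(\phi\otimes\phi')S^{-1}(u_p\otimes xw_p).$$
So (6) says that $\omega(b_\theta)=\omega(b_\eta b_{\eta'})$ for all $\omega$. Hence $b_\eta b_{\eta'}=b_\theta\in B$.

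*The coproduct of $A$.* Let $U\subset V$ be finite-dimensional, let $M=\operatorname{Hom}(U,V)$, and let $A_U\subset M$ consist of the restrictions of elements of $A$. The restriction $X$ of $\Delta(a_\omega)$ to $U\otimes U$ lies in
$$\operatorname{Hom}(U\otimes U,V\otimes V)=M\otimes M.$$
Every functional on $M\cong V^{\dim U}$ defines an element $\eta$ of $\Omega$. If it annihilates $A_U$, then $b_\eta=0$.

By (6), therefore, $\eta\otimes\eta'$ annihilates $X$ whenever either factor annihilates $A_U$. Thus $X\in A_U\otimes A_U$. Every finite-dimensional subspace of $V\otimes V$ lies in some $U\otimes U$, so $\Delta(a_\omega)\in A\hat\otimes A$. Equation (6) is now the asserted duality.

*The remaining axioms.* Continuity and multiplicativity follow from (3). The maps $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ extend continuously as
$$X\mapsto S_{12}^{-1}X_{23}S_{12},\qquad X\mapsto S_{23}^{-1}X_{13}S_{23}.$$
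The two iterated coproducts of $x$ are thus $Y^{-1}(1\otimes1\otimes x)Y$ for $Y=S_{23}S_{12}$ and for $Y=S_{13}S_{23}$. They agree by (P), because $S_{12}$ commutes with $1\otimes1\otimes x$.

The other form of the pentagon relation, $S_{23}S_{12}S_{23}^{-1}=S_{12}S_{13}$, gives
$$(\omega\otimes\omega')\Delta'(b_\eta)=\eta(a_\omega a_{\omega'}).$$
The same argument now applies with $A$ and $B$ exchanged. ∎

Two examples show that the differences from Theorems 2 and 3 are necessary. In both, $[t]$ denotes a basis vector.

**The completion is needed.** Let $V$ have a basis indexed by $\mathbb Z$, and put $S([p]\otimes[q])=[p]\otimes[p+q]$. Both sides of (P) send $(p,q,r)$ to $(p,p+q,p+q+r)$. The leg $A$ consists of all diagonal operators $f$, and $\Delta(f)$ is diagonal with entries $f(p+q)$. If $f$ is the indicator function of $0$, the array $(f(p+q))_{p,q}$ has infinite rank. So $\Delta(f)\notin A\otimes A$.

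**Units need not exist.** We use a solution from [KS, Proposition 3]. For $x,y\in(0,1)$, put $x*y=y(1-x)/(1-xy)$. Substitution gives
$$(x*y)\,\bigl((xy)*z\bigr)=x*(yz),\qquad (x*y)*\bigl((xy)*z\bigr)=y*z.$$
These identities say that
$$S([y]\otimes[x])=[x*y]\otimes[xy]$$
satisfies (P). It is invertible, since $u=xy$ and $w=x*y$ have the unique solution $y=u+w-uw$, $x=u/y$.

We have $xy<x$ and $x*y<y$. Hence every element of $A$ or $B$ sends $[t]$ to a combination of vectors $[t']$ with $t'<t$. Such an operator fixes no nonzero vector. So the nonzero algebras $A$ and $B$ have no nonzero idempotents, and hence no units.

## 5. Kashaev's explicit formulas

### The matrices $F$ and $G$

Let $V$ be finite-dimensional. Regard $F_1=S_{01}$ and $G_1=S_{10}$ as matrices with entries in the factor labelled $0$. Their entries span $A$ and $B$ respectively. Kashaev's relations
$$F_1F_2S_{12}=S_{12}F_1,\qquad S_{12}G_1G_2=G_2S_{12},\qquad G_1S_{12}F_2=F_2G_1$$
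are (P) on the factors $(0,1,2)$, $(1,2,0)$ and $(1,0,2)$. His coproducts $F\mapsto F\otimes F$ and $G\mapsto G\otimes G$ are the equations (4). His pairing is
$$\langle G_1,F_2\rangle=\delta^i_j\,a_i\otimes b^j=S_{12}.$$

Let $P$ be the flip. Up to the order of its rows, $(PS)^{t_1}$ is the array of coefficients of $S\in E\otimes E$ with respect to matrix units. This gives his formula $\dim A=\operatorname{rank}(PS)^{t_1}$. His trace formulas (2.11) extract the coefficients in (1).

One can also take the first two relations as abstract presentations. The algebras they define are bialgebras. For if $F$ and $F'$ satisfy the first relation and have mutually commuting entries, then
$$(FF')_1(FF')_2S_{12}=F_1F_2S_{12}F'_1=S_{12}(FF')_1,$$
and similarly for $G$. These bialgebras map onto $A$ and $B$, and their pairing is the pullback of ours. So $A$ and $B$ are their quotients by the radicals of the pairing.

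Kashaev's dual bases and dimension formula require this quotient. For example, $S=1$ has rank one. But the relation $F_1F_2=F_1$ has a solution with $(\dim V)^2$ independent entries, namely the coordinate functionals in $E^*$ with the product $\omega\omega'=\omega'(1)\omega$.

### The Drinfeld double

For completeness we include the application in [K, §3]. The calculation is a familiar one; compare [R].

Let $A$ be a finite-dimensional bialgebra with dual $B$, and let $H=H(A)$. Let $\tilde H$ be generated by $\tilde a_i,\tilde b^i$, subject to (1) and $\tilde b^k\tilde a_l=\mu_l^{ij}m_{jr}^k\,\tilde a_i\tilde b^r$. Since the coproducts are multiplicative, the elements
$$\alpha_k=\mu_k^{ij}\,a_i\otimes\tilde a_j,\qquad\beta^k=m^k_{ji}\,b^i\otimes\tilde b^j$$
of $H\otimes\tilde H$ satisfy (1).

In $A\otimes H\otimes\tilde H\otimes B$, write $S_{pq}$ for the canonical element in factors $p,q$. The cross relations of $H$ and $\tilde H$ become $S_{12}S_{14}S_{24}=S_{24}S_{12}$ and $S_{13}S_{34}=S_{34}S_{14}S_{13}$. Hence
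$$(S_{13}S_{12})\,S_{14}\,(S_{24}S_{34})=S_{24}S_{13}S_{34}S_{12}=(S_{24}S_{34})\,S_{14}\,(S_{13}S_{12}).$$
Here $S_{13}S_{12}=a_k\otimes\beta^k\otimes1$ and $S_{24}S_{34}=1\otimes\alpha_l\otimes b^l$. Taking coefficients in the outer factors gives the cross relations of the Drinfeld double [K, (3.4)].

Applying instead $a_k\mapsto\alpha_k$ and $b^l\mapsto\beta^l$ to the outer factors gives the Yang–Baxter equation for $R=\alpha_k\otimes\beta^k$. Expanding the two coproducts by (4) gives Kashaev's factorization $R=S_{14}S_{13}S_{24}S_{23}$ in $(H\otimes\tilde H)^{\otimes2}$.

Suppose finally that $A$ is a Hopf algebra, and identify the units of $A$ and $B$ in each double. Then $H$ and $\tilde H$ are the usual smash products, with bases $b^ia_j$ and $\tilde a_i\tilde b^j$. The functional $ba\mapsto\varepsilon(b)\varepsilon(a)$ on $H$ sends $\beta^k\alpha_l$ to $\tilde b^k\tilde a_l$.

The matrix $\mu_l^{ij}m_{jr}^k$, which expresses these elements in the basis of $\tilde H$, is the matrix of left multiplication by $S$ on $A\otimes B^{\mathrm{op}}$. It is invertible by the Corollary, applied with $E=H$. So the $\beta^k\alpha_l$ are independent, and the Drinfeld double embeds in $H\otimes\tilde H$.
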